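\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Octet Baryon Magnetic Moments in the Chiral Quark Model\\
with Goldstone Boson Loops and Exchange Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baryon magnetic moments are calculated in the chiral quark model ($\chi$QM)
with configuration mixing, with the one-body and two-body Goldstone boson
currents derived from one Lagrangian. Both are finite and are obtained in
closed form, without a cutoff or baryon dependent ``mass adjustments''. The
couplings and the wave function are taken from other observables, and only the
two quark masses are fitted, to $\mu_p$ and $\mu_{\Xi^-}$. The moments of
$\Sigma^\pm$, $\Xi^0$ and $\Lambda$ and the $\Sigma\Lambda$ transition moment
then lie within 1.4 standard deviations of the data, and $\mu_n$ within 0.5\%.
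The rms deviation of the seven static moments is $0.007\,\mu_N$. It is
$0.04$--$0.05\,\mu_N$ in the calculation of Dahiya and Gupta, and earlier
descriptions of comparable accuracy fit five or more constants. The violation
of the Coleman-Glashow sum rule is independent of both fitted masses and equals
$0.51\,\mu_N$, against the measured $(0.49\pm0.03)\,\mu_N$. Other reasonable
choices of the external inputs give rms deviations of $0.02$--$0.04\,\mu_N$.
The improvement does not extend to the decuplet: a sum rule shows that
$\mu_{\Omega^-}$ is missed by three standard deviations in every model of this
form.
\end{abstract}
\maketitle

\section{Introduction}

Seven magnetic moments of the baryon octet have been measured to
$0.025\,\mu_N$ or better \cite{PDG}, whereas the nonrelativistic quark model
(NRQM) reproduces them only to about $0.12\,\mu_N$. The difficulty is clearest
in the combination
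\begin{equation}
\Delta{\rm CG}=\mu_p-\mu_n+\mu_{\Sigma^-}-\mu_{\Sigma^+}
+\mu_{\Xi^0}-\mu_{\Xi^-}=0.49\pm0.03 .
\label{cgdata}
\end{equation}
(Moments are in units of $\mu_N$ and errors are added in quadrature.) The
Coleman-Glashow sum rule \cite{cg} requires it to vanish. It also vanishes in
the chiral quark model ($\chi$QM) \cite{manohar} when each quark is dressed
separately by Goldstone bosons (GBs) and the wave functions are SU(3)
symmetric \cite{linde}. Any such model misses at least one of the six central
values by $0.49/6\simeq0.08$.

Dahiya and Gupta \cite{DG} combined the sea polarization and orbital moment of
Cheng and Li \cite{chengli} with configuration mixing and with baryon
dependent ``mass adjustments''. Their octet moments have an rms deviation of
0.050, or 0.038 with a gluon polarization term, and their scheme is still in
use \cite{recent}. Its GB dynamics gives only $\Delta{\rm CG}\simeq0.1$,
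however, and the rest comes from the mass prescription.

Other dynamical calculations have not done better. Quark models with meson
loops reach mean deviations of 0.04--0.05 \cite{HD1,HD2}. Franklin's model with
pions, orbital excitation and $\Lambda$--$\Sigma^0$ mixing has an rms deviation
of 0.065 \cite{franklin}, and covariant chiral perturbation theory with two
constants has 0.16 \cite{geng}. The next chiral order needs seven constants
\cite{MS}, and a seven-operator $1/N_c$ fit to octet and decuplet data is
accurate to about 0.1 \cite{LM}. Bartelski and Tatur \cite{BT}, building on
Refs.~\cite{franklin,gerasimov}, did reach the experimental accuracy. They
used five or six fitted constants, one of which is essentially
$\Delta{\rm CG}$ itself.

Franklin \cite{comment} has stressed what the $\chi$QM calculations omit: a GB
emitted by one quark can be absorbed by another. Glozman and Riska \cite{GR96}
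wrote down the resulting pion and kaon exchange moments for unmixed SU(6)
states. Treating the radial matrix elements phenomenologically, they found that
terms of opposite sign improve the NRQM (see also Ref.~\cite{dannbom}). These
currents do not act in $\Sigma^-$ and $\Xi^-$, which stayed at $-1.00$ and
$-0.59$. Wagner, Buchmann and Faessler \cite{WBF} calculated pion, gluon and
scalar exchange currents, but omitted kaons, configuration mixing and anomalous
quark moments. The anomalous moments produced by GB loops have been studied
separately \cite{ito,GR99}.

Our purpose is to calculate the loops and the exchange currents together, with
one known coupling, in the mixed wave function used in Ref.~\cite{DG}. Each
ingredient is due to the authors cited above. The new result is that, when
they are calculated rather than fitted, they account for the whole octet to
about $0.01$ with the two quark masses as the only fitted quantities.

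The paper is arranged as follows. Section~\ref{operator} derives the magnetic
moment operator and Sec.~\ref{mixing} its matrix elements in the mixed octet.
The inputs are listed in Sec.~\ref{inputs}. Section~\ref{results} gives the
results, their sensitivity to the inputs and the position of the decuplet, and
Sec.~\ref{summary} concludes. Appendix~A works out the integrals and the flavor
algebra, so that the numbers can be checked by hand.

\section{Magnetic moments in the $\chi$QM with loops and exchange currents}
\label{operator}

The quarks $q=(u,d,s)$ couple to the GB octet $\Phi=\lambda^a\Phi^a$ through
\cite{manohar}
\begin{equation}
{\cal L}=\bar q\,(i\gamma^\mu D_\mu-{\cal M})\,q
+\frac{g}{2f}\,\bar q\,\gamma^\mu\gamma_5(D_\mu\Phi)\,q+\dots ,
\label{lag}
\end{equation}
where ${\cal M}={\rm diag}(M_u,M_u,M_s)$ and $D_\mu$ is the electromagnetic
covariant derivative. The dots stand for the minimally coupled GB Lagrangian
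and for vertices with two or more GBs. The model is defined by three
assumptions.
\begin{enumerate}
\item The vertices are pointlike and, as in Ref.~\cite{DG}, the undressed
quarks have only Dirac moments.
\item The current is kept through order $1/f^2$. Its one-body part is evaluated
for a free quark and its two-body part for static quarks.
\item All octet baryons have the same spin-space wave function, with $L=0$.
Isospin is exact except for $\Lambda$--$\Sigma^0$ mixing, which is enhanced by
a small energy denominator.
\end{enumerate}
The moment of a baryon $B$ is then
\begin{equation}
\mu(B)=\mu(B)_{\rm val}+\mu(B)_{\rm loop}+\mu(B)_{\rm exch},
\end{equation}
and the last two terms are both proportional to
\begin{equation}
C=\frac{g^2M_p}{8\pi^2f^2},
\end{equation}
where $M_p$ is the proton mass.

\subsection{Contribution of the GB loops to the magnetic moments}

The substitution $q\to\exp(ig\gamma_5\Phi/2f)\,q$ replaces the derivative
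coupling in Eq.~(\ref{lag}) by $-i(g/2f)\,\bar q\gamma_5\{{\cal M},\Phi\}q$ and
by further two-GB vertices. All the two-GB vertices have Dirac structure $1$ or
$\gamma^\nu$. A GB loop closed on one of them depends only on the photon
momentum, and so gives no Pauli term.

The anomalous moment therefore comes from the fluctuation $q\to q'+P$, with the
photon attached to $q'$ or to the boson $P$. These two graphs are the covariant
counterparts of the sea and orbital terms of Cheng and Li. Let $M$, $M'$ and $m$
be the masses of $q$, $q'$ and $P$, and let $\bar M=(M+M')/2$. The pseudoscalar
coupling is $y=c\,g\bar M/f$. Here $c^2=2$ for $\pi^\pm$ and for kaons, $c^2=1$
for $\pi^0$, and $c^2=1/3$ or $4/3$ for the $\eta$ on a light or a strange
quark. Appendix~A shows that each fluctuation contributes
\begin{equation}
\delta\mu_q=c^2\,(e_P\,G-e_{q'}F),\qquad
\begin{pmatrix}F\\ G\end{pmatrix}
=C\bar M^2\int_0^1dt\begin{pmatrix}t\\ 1-t\end{pmatrix}
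\frac{t\,[M'-(1-t)M]}{D(t)},
\label{loop}
\end{equation}
where $D(t)=tM'^2+(1-t)m^2-t(1-t)M^2$. This is the standard Yukawa result
\cite{leveille}, and it is finite.

Summing over $u\to d\pi^+,u\pi^0,sK^+,u\eta$, and over the corresponding
channels for $d$ and $s$, gives the dressed quark moments
\begin{align}
\mu_u&=\frac{2M_p}{3M_u}+2G_\pi+2G_K+\frac23F_K-\frac29F_\eta,\nonumber\\
\mu_d&=-\frac{M_p}{3M_u}-2G_\pi-F_\pi+\frac23F_K+\frac19F_\eta,\label{muq}\\
\mu_s&=-\frac{M_p}{3M_s}-2G^s_K-\frac23F^s_K+\frac49F^s_\eta .\nonumber
\end{align}
The superscript marks an external $s$ quark. The pion terms agree with
Ref.~\cite{GR99} when the cutoff used there is removed. The Dirac terms and the
$\eta$ loops cancel in
\begin{equation}
\delta\equiv\mu_u+2\mu_d=2(F_K+G_K)-2(F_\pi+G_\pi).
\label{delta}
\end{equation}

\subsection{Contribution of the exchange currents to the magnetic moments}

For static quarks only charged GBs carry an exchange current. Let $\tau^\pm$
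act on the doublet $(u,d)$ for pions and on $(u,s)$ for kaons. In a uniform
magnetic field ${\bf H}$, with ${\bf A}={\bf H}\times{\bf x}/2$, the exchange
energy of quarks 1 and 2 is
\begin{equation}
V=-\frac{g^2}{2f^2}\,\tau_1^+\tau_2^-\,
(\bm\sigma_1\!\cdot{\bf D}_1)(\bm\sigma_2\!\cdot{\bf D}_2^*)\,
Y_A({\bf r}_1,{\bf r}_2)+{\rm h.c.},
\label{V}
\end{equation}
where ${\bf D}=\nabla-ie{\bf A}$ and $Y_A=(m^2-{\bf D}^2)^{-1}$. Define
\[
{\bf r}={\bf r}_1-{\bf r}_2,\qquad Y=\frac{e^{-mr}}{4\pi r},\qquad
{\bf a}=\frac e2\,{\bf H}\times{\bf r},\qquad
\omega=\frac e2\,{\bf H}\cdot({\bf r}_2\times{\bf r}_1).
\]
On functions of ${\bf r}$ one has
${\bf D}_1e^{i\omega}=e^{i\omega}(\nabla-i{\bf a})$ and
${\bf D}_2^*e^{i\omega}=-e^{i\omega}(\nabla+i{\bf a})$. Since
$\nabla\cdot{\bf a}={\bf a}\cdot\nabla Y=0$, it follows that
$Y_A=e^{i\omega}Y+O(H^2)$. The part of
$(\bm\sigma_1\!\cdot{\bf D}_1)(\bm\sigma_2\!\cdot{\bf D}_2^*)Y_A$ linear in
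${\bf H}$ is thus
\begin{equation}
-i\omega\,(\bm\sigma_1\!\cdot\!\nabla)(\bm\sigma_2\!\cdot\!\nabla)Y
+i(\bm\sigma_1\!\cdot{\bf a})(\bm\sigma_2\!\cdot\!\nabla Y)
-i(\bm\sigma_1\!\cdot\!\nabla)\big[(\bm\sigma_2\!\cdot{\bf a})Y\big].
\end{equation}

Only orbital scalars contribute between $L=0$ states. The first term is an
orbital vector times a tensor of rank 0 or 2, so it contains no scalar. The
angular average of the other two terms is
\[
-\frac{ie}{2}\,{\bf H}\cdot(\bm\sigma_1\times\bm\sigma_2)
\Big(Y+\frac23\,r\frac{dY}{dr}\Big)
=-\frac{ie}{6}\,{\bf H}\cdot(\bm\sigma_1\times\bm\sigma_2)\,(1-2mr)\,Y .
\]
We introduce the real antisymmetric pair operators
\[
E^\pi=|ud\rangle\langle du|-|du\rangle\langle ud|,\quad
E^K=|us\rangle\langle su|-|su\rangle\langle us|,\quad
E^\sigma=|{\uparrow\downarrow}\rangle\langle{\downarrow\uparrow}|
-|{\downarrow\uparrow}\rangle\langle{\uparrow\downarrow}|,
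\]
so that $(\bm\sigma_1\times\bm\sigma_2)_z=2iE^\sigma$. Identifying the energy
with $-\bm\mu\cdot{\bf H}$ and using $e=2M_p\mu_N$, we obtain
\begin{equation}
\hat\mu_{\rm exch}=\sum_{i<j}\sum_{P=\pi,K}x_P(r_{ij})\,E^P_{ij}E^\sigma_{ij},
\qquad
x_P(r)=\frac{2\pi C}{3}\Big(\frac1r-2m_P\Big)e^{-m_Pr}.
\label{exch}
\end{equation}
This is the exchange moment familiar from nuclear physics \cite{CR,GR96}. It
changes sign at $r=1/(2m_P)$, which is 0.7~fm for the pion and 0.2~fm for the
kaon.

The relative sign and size of Eqs.~(\ref{muq}) and (\ref{exch}) can be checked
on the SU(6) proton. The terms linear in $m_\pi$ are $-\pi Cm_\pi$ in $2G_\pi$
and $-2\pi Cm_\pi$ in $x_\pi$, and they enter $\mu_p$ with weights $5/3$ and
$1$. Their sum is $-\frac{11}{3}\pi Cm_\pi$. Chiral perturbation theory with a
degenerate decuplet gives
$-(g_A^2+\frac29{\cal C}^2)M_pm_\pi/(8\pi f^2)$ \cite{JLMS}, which is the same
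for the SU(6) couplings $g_A=5g/3$ and $|{\cal C}|=2g$. The one-body loops
alone supply only $5/11$ of this term.

\section{Exchange currents with configuration mixing}
\label{mixing}

Let $\chi',\chi''$ and $\varphi'_B,\varphi''_B$ be the usual mixed symmetry
spin and flavor functions, listed in Appendix~A. The most general state allowed
by the third assumption is
\begin{equation}
|B\rangle=\varphi'_B\,(\psi_1\chi'+\psi_3\chi'')
+\varphi''_B\,(\psi_2\chi''+\psi_4\chi').
\label{state}
\end{equation}
The real $L=0$ functions $\psi_k$ do not depend on $B$, and are such that
$|B\rangle$ is totally symmetric. By this symmetry we may evaluate the one-body
operator on quark 3 and the exchange operator on the pair 12, and multiply
by~3.

The operator $\sigma_{3z}$ has expectation value $1$ in $\chi'$ and $-1/3$ in
$\chi''$, and does not connect them. The only nonzero elements of
$E^\sigma_{12}$ between these states are
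$\langle\chi''|E^\sigma|\chi'\rangle=-\langle\chi'|E^\sigma|\chi''\rangle
=1/\sqrt3$. Hence
\begin{align}
\langle B_f|\hat\mu|B_i\rangle={}&
w'\langle\varphi'_f|\mu_{(3)}|\varphi'_i\rangle
+w''\langle\varphi''_f|\mu_{(3)}|\varphi''_i\rangle\nonumber\\
&+\frac{\sqrt3}{2}\sum_PX_P\Big[\langle\varphi''_f|E^P_{12}|\varphi'_i\rangle
+\langle\varphi''_i|E^P_{12}|\varphi'_f\rangle\Big].
\label{master}
\end{align}
Here $\mu_{(3)}$ is the dressed moment of quark 3, and
\begin{equation}
w'=3\|\psi_1\|^2-\|\psi_3\|^2,\quad w''=3\|\psi_4\|^2-\|\psi_2\|^2,\quad
X_P=2\langle\psi_2|x_P|\psi_1\rangle-2\langle\psi_4|x_P|\psi_3\rangle .
\end{equation}
Since the total quark spin is $1/2$, we have $w'+w''=1$. With $A=w'+w''/3$, the
flavor elements of Appendix~A give
\begin{align}
\mu_p&=A\mu_u+(1-A)\mu_d+X_\pi,&
\mu_n&=A\mu_d+(1-A)\mu_u-X_\pi,\nonumber\\
\mu_{\Sigma^+}&=A\mu_u+(1-A)\mu_s+X_K,&
\mu_{\Xi^0}&=A\mu_s+(1-A)\mu_u-X_K,\label{six}\\
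\mu_{\Sigma^-}&=A\mu_d+(1-A)\mu_s,&
\mu_{\Xi^-}&=A\mu_s+(1-A)\mu_d .\nonumber
\end{align}
Two combinations separate the exchange currents from the loops, for every wave
function of the form (\ref{state}):
\begin{align}
\Delta{\rm CG}&=2(X_\pi-X_K),\label{cg}\\
3(\mu_p+\mu_n)+\mu_{\Sigma^-}+\mu_{\Xi^-}-\mu_{\Sigma^+}-\mu_{\Xi^0}
&=2\delta .\label{deltarule}
\end{align}

We now specialize to the ``mixed'' octet
$\cos\phi\,|56,0^+\rangle_{N=0}+\sin\phi\,|70,0^+\rangle_{N=2}$ of
Refs.~\cite{yaouanc,DG}. In terms of the oscillator functions $\psi^s$, $\psi'$
and $\psi''$ it has
\begin{equation}
\psi_{1,2}=\frac{\cos\phi}{\sqrt2}\,\psi^s\pm\frac{\sin\phi}{2}\,\psi'',\qquad
\psi_3=\psi_4=\frac{\sin\phi}{2}\,\psi' .
\end{equation}
Therefore $w'=\frac32-\sin^2\phi$ and $A=\frac43-\frac23\sin^2\phi$. The
$56$--$70$ interference cancels in $X_P$, leaving
\begin{equation}
X_P=\cos^2\phi\,\langle\psi^s|x_P|\psi^s\rangle
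-\frac{\sin^2\phi}{2}\Big[\langle\psi'|x_P|\psi'\rangle
+\langle\psi''|x_P|\psi''\rangle\Big].
\label{XP}
\end{equation}
For the $uds$ states of definite isospin, Eq.~(\ref{master}) gives
$\mu_{\Sigma^0}=(\mu_{\Sigma^+}+\mu_{\Sigma^-})/2$ and
\begin{align}
\mu_\Lambda&=\mu_s+\tfrac13\sin^2\phi\,(\mu_u+\mu_d-2\mu_s)-\tfrac12X_K,
\label{lambda}\\
\sqrt3\,\mu_{\Sigma\Lambda}&=\cos^2\phi\,(\mu_u-\mu_d)+X_\pi+\tfrac12X_K .
\label{siglam}
\end{align}
The physical states are $|\Lambda\rangle-\theta|\Sigma^0\rangle$ and
$|\Sigma^0\rangle+\theta|\Lambda\rangle$. As in
Refs.~\cite{franklin,gerasimov,BT}, we include the first order shifts
\begin{equation}
\Delta\mu_\Lambda=-\Delta\mu_{\Sigma^0}=-2\theta\,\mu_{\Sigma\Lambda},\qquad
\Delta\mu_{\Sigma\Lambda}=-\theta\,(\mu_{\Sigma^0}-\mu_\Lambda).
\label{iso}
\end{equation}

In the decuplet every pair has spin 1, and $E^\sigma$ has no elements between
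such states. A decuplet moment is therefore the sum of three dressed quark
moments. The transitions $\Delta^+p$ and $\Sigma^{*+}\Sigma^+$ are given by
\begin{equation}
\mu_{B^*B}=\frac{2\sqrt2}{3}\cos\phi\,(\mu_u-\mu_y)+Z_P,\qquad
Z_P=2\langle\psi^s|x_P|\psi_1\rangle,
\label{trans}
\end{equation}
with $(y,P)=(d,\pi)$ and $(s,K)$ respectively.

\section{Inputs}
\label{inputs}

We use $M_p=938.27$~MeV, $m_\pi=139.6$~MeV, $m_K=493.7$~MeV,
$m_\eta=547.9$~MeV and $g_A=1.275$ \cite{PDG}. Equation~(\ref{lag}) contains a
single decay constant, which we set equal to $f_\pi=92.1$~MeV.

The mixing angle is $\phi=20^\circ$, the value that Ref.~\cite{DG} takes from
analyses of the neutron charge radius \cite{yaouanc}. The oscillator parameter
is $\kappa=410$~MeV, the value used for resonance photoproduction and baryon
decays \cite{CKO}. These two numbers come from separate analyses, and we do not
derive them from one Hamiltonian. They are standard but not unique, and the
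choice of standard values was not made blind to the data. Alternatives are
therefore examined in Sec.~\ref{results}.

At the order needed here the nucleon axial charge is $g_A=(2A-1)g$, so that
\begin{equation}
A=1.25535,\qquad g=0.844,\qquad C=9.979\times10^{-4}~{\rm MeV}^{-1}.
\end{equation}
The Dalitz--von Hippel formula \cite{DvH} gives
\begin{equation}
\theta=\frac{(M_{\Sigma^0}-M_{\Sigma^+})-(M_n-M_p)}
{\sqrt3\,(M_{\Sigma^0}-M_\Lambda)}=0.01485 .
\end{equation}
The only quantities fitted to magnetic moments are the quark masses. Requiring
the measured $\mu_p$ and $\mu_{\Xi^-}$ gives, to the nearest MeV,
\begin{equation}
M_u=390~{\rm MeV},\qquad M_s=487~{\rm MeV}.
\end{equation}
The same masses are used in every baryon and inside the loops.

\section{Results and Discussions}
\label{results}

The integrals of Appendix~A give
\begin{equation}
\mu_u=1.9342,\quad\mu_d=-1.0638,\quad\mu_s=-0.7353,\quad
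X_\pi=0.0933,\quad X_K=-0.1639 .
\end{equation}
Equations~(\ref{cg}) and (\ref{deltarule}) test the two mechanisms separately:
\begin{equation}
\Delta{\rm CG}=0.51\ \ ({\rm data}\ 0.49\pm0.03),\qquad
\delta=-0.193\ \ ({\rm data}\ -0.190\pm0.015).
\end{equation}
The first number contains neither fitted mass. Nearly two thirds of it comes
from kaon exchange, which was neglected in Refs.~\cite{franklin,WBF,BT}. The
kaon dominates because $x_\pi$ changes sign near the typical quark separation,
whereas $x_K$ is negative over almost the whole baryon.

The individual moments are given in Table~\ref{octet}. All seven static moments
lie within 0.013 of the measured values. The five predicted hyperon quantities
($\Sigma^\pm$, $\Xi^0$, $\Lambda$, $\Sigma\Lambda$) have $\chi^2=3.8$ with the
experimental errors alone. The neutron is off by 0.010. This is far outside its
experimental error, but it is the shift that a neglected mass difference
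$M_d-M_u$ of 4~MeV would cause.

Table~\ref{compare} compares the rms deviation with earlier work. It is five to
seven times smaller than in Ref.~\cite{DG}, although that work takes no moment
as a direct input. It is also smaller than that of the five-constant fit of
Ref.~\cite{BT}, which has more constants even if $\phi$ and $\kappa$ are
counted among ours.

That fit reproduces $\mu_p$ and $\mu_n$ exactly. To compare on the same footing
we can drop Eq.~(\ref{muq}), keep the calculated $X_P$, and solve for the three
quark moments from $\mu_p$, $\mu_n$ and $\mu_{\Xi^-}$. The moments of
$\Sigma^+$, $\Sigma^-$, $\Xi^0$, $\Lambda$ and $\Sigma\Lambda$ are then
$2.453$, $-1.138$, $-1.251$, $-0.605$ and $1.514$. This gives $\chi^2=6.2$ for
five degrees of freedom with three constants, where Ref.~\cite{BT} has 1.3 per
degree of freedom with five.

Table~\ref{vary} shows how the result depends on the inputs. Changing $\kappa$
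over 320--450~MeV, changing $\phi$ by $5^\circ$, or using $f_K$ at the kaon
vertices raises the rms deviation to between 0.018 and 0.044. Agreement at the
level of 0.01 thus belongs to the inputs of Sec.~\ref{inputs}, while the worst
of these variations is about as good as Ref.~\cite{DG}. The value of
$\Delta{\rm CG}$ hardly depends on $\phi$ and mainly measures the size of the
quark core. The lower part of the table shows that every ingredient is needed.
In particular, $\Sigma^-$ and $\Xi^-$ have no exchange term, and they are
reconciled only by the loops and configuration mixing together.

The small residuals should not be read as a theoretical error estimate. We have
omitted vertex form factors, SU(3) breaking in the wave function and
relativistic corrections to the binding. We have also omitted gluon and
confinement currents, which are individually large in Ref.~\cite{WBF}. The
fitted masses absorb part of these effects. Any SU(3) symmetric addition to the
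current cancels in Eqs.~(\ref{cg}) and (\ref{deltarule}), though not in the
separate moments. We have not shown that the remainder is small.

For the decuplet, Table~\ref{decuplet}, the calculation falls short. The
$\Delta^{++}$ moment lies in the measured range. The $\Delta N$ moment rises
from the 2.63 of Ref.~\cite{DG} to 2.85, but it is still too small, and
$\mu_{\Sigma^{*+}\Sigma^+}$ is lower than the data by a third. The $\Omega^-$
moment is 9\% too large in magnitude, whereas Ref.~\cite{DG} reproduces it.

No choice of inputs removes the last discrepancy while keeping the octet.
Equation~(\ref{six}) and $\mu_{\Omega^-}=3\mu_s$ imply
\begin{equation}
\mu_{\Omega^-}=\tfrac32\,(\mu_{\Sigma^+}+\mu_{\Sigma^-}+\mu_{\Xi^0}
+\mu_{\Xi^-}-\mu_p-\mu_n)
\label{omega}
\end{equation}
for arbitrary quark moments, functions $x_P$ and wave functions (\ref{state}).
The measured right hand side is $-2.22\pm0.05$ and the left hand side is
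$-2.02\pm0.05$. If the measurements stand, this difference of three standard
deviations must come from effects outside Eqs.~(\ref{exch}) and (\ref{state}),
or from a dependence of the quark moments on the baryon.

\section{Summary and conclusion}
\label{summary}

We have evaluated the GB loops and the pion and kaon exchange currents of the
$\chi$QM in the mixed octet, with their common strength fixed by $g_A$ and
$f_\pi$. With two fitted quark masses and a wave function taken from the
literature, the seven static octet moments are reproduced with an rms deviation
of $0.007\,\mu_N$. We know of no earlier calculation that reaches this accuracy
with so few fitted constants.

Two combinations of moments test the dynamics separately. The exchange currents
give $\Delta{\rm CG}=0.51$ without ``mass adjustments'', and the loops give
$\mu_u+2\mu_d=-0.19$. Both agree with the data within one standard deviation.

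The precision depends on the adopted core size, mixing angle and kaon coupling,
and the $\Omega^-$ and the decuplet-octet transitions remain unexplained. Better
measurements of $\mu_{\Omega^-}$ and $\mu_{\Sigma^-}$ would test
Eq.~(\ref{omega}) sharply, and a better $\Sigma^0$ lifetime would test the value
$|\mu_{\Sigma\Lambda}|=1.52$.

\appendix
\section{Details of the calculation}

\emph{Loop integrals.} Let $p$ and $p'$ be the external quark momenta, and let
$t$ be the total Feynman weight of the internal quark lines. After the two
$\gamma_5$ matrices are removed and the loop momentum is integrated, each graph
contributes to the vertex, at zero photon virtuality,
\[
\frac{e_Xy^2}{16\pi^2}\int dx_1dx_2\,\frac{N^\mu}{D(t)}
+\text{terms proportional to }\gamma^\mu .
\]
Here $e_X$ is the charge of the struck particle and $x_{1,2}$ are the weights of
its two propagators. The ultraviolet divergence occurs only in the $\gamma^\mu$
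terms.

For a struck quark, $x_1+x_2=t$ and
$N^\mu=(\gamma\cdot k'-M')\gamma^\mu(\gamma\cdot k-M')$, with
$k=(1-x_1)p-x_2p'$ and $k'=(1-x_2)p'-x_1p$. The Dirac equation reduces the part
not proportional to $\gamma^\mu$ to $2[M'-(1-t)M](x_1p+x_2p')^\mu$. On
symmetrizing in $x_1$ and $x_2$ this becomes $t[M'-(1-t)M](p+p')^\mu$, and the
measure is $t\,dt$.

For a struck boson, $x_1+x_2=1-t$ and $N^\mu=(\gamma\cdot k-M')(p+p'-2k)^\mu$,
with $k=x_1p+x_2p'$. This gives $-t[M'-(1-t)M](p+p')^\mu$, and the measure is
$(1-t)\,dt$. By the Gordon identity a term $b\,(p+p')^\mu$ is an anomalous
moment of $-2M_pb$ nuclear magnetons, which proves Eq.~(\ref{loop}).

To evaluate the integrals, put $\nu=m^2/M^2$, $\beta=(M'^2-m^2-M^2)/M^2$,
$\epsilon=M'/M-1$ and $L_n=\int_0^1t^n\,dt/(t^2+\beta t+\nu)$. Then
\begin{gather}
L_0=\frac{2}{\sqrt{4\nu-\beta^2}}\arccos\frac{M'^2+m^2-M^2}{2M'm},\qquad
L_1=\ln\frac{M'}{m}-\frac\beta2L_0,\nonumber\\
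L_2=1-\beta L_1-\nu L_0,\qquad L_3=\tfrac12-\beta L_2-\nu L_1,\\
F=\frac{C\bar M^2}{M}(L_3+\epsilon L_2),\qquad
F+G=\frac{C\bar M^2}{M}(L_2+\epsilon L_1).\nonumber
\end{gather}
The inputs of Sec.~\ref{inputs} give
\[
\begin{array}{l|cc|cccc|cc}
 &\nu&\beta&L_0&L_1&L_2&L_3&F&G\\\hline
\pi\ {\rm on}\ u,d&0.12813&-0.12813&3.9494&1.2804&0.6580&0.4203&0.1636&0.0925\\
K\ {\rm on}\ u,d&1.60250&-1.04320&0.7091&0.3562&0.2353&0.1747&0.1147&0.0446\\
\eta\ {\rm on}\ u,d&1.97367&-1.97367&0.7921&0.4417&0.3085&0.2371&0.0923&\\
K\ {\rm on}\ s&1.02771&-1.38639&1.5494&0.8382&0.5698&0.4285&0.1241&0.0346\\
\eta\ {\rm on}\ s&1.26574&-1.26574&1.0464&0.5444&0.3646&0.2724&0.1324&
\end{array}
\]

\emph{Flavor matrix elements.} For a baryon $B(xxy)$,
\[
\varphi'=\frac{xyx-yxx}{\sqrt2},\qquad
\varphi''=\frac{2xxy-xyx-yxx}{\sqrt6},\qquad
\varphi^s=\frac{xxy+xyx+yxx}{\sqrt3},
\]
and the spin functions follow from $x\to\,\uparrow$, $y\to\,\downarrow$. One
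finds $\langle\varphi'|\mu_{(3)}|\varphi'\rangle=\mu_x$ and
$\langle\varphi''|\mu_{(3)}|\varphi''\rangle=(\mu_x+2\mu_y)/3$. The element
$\langle\varphi''|E^P|\varphi'\rangle$ is $1/\sqrt3$ for $(p,\pi)$ and
$(\Sigma^+,K)$, is $-1/\sqrt3$ for $(n,\pi)$ and $(\Xi^0,K)$, and vanishes
otherwise. This gives Eq.~(\ref{six}).

For the $uds$ states we take
\begin{align*}
\varphi'_{\Sigma^0}&=\tfrac12(usd+dsu-sud-sdu),&
\varphi''_{\Sigma^0}&=\tfrac1{\sqrt{12}}(2uds+2dus-usd-dsu-sud-sdu),\\
\varphi''_\Lambda&=\tfrac12(dsu+sdu-usd-sud),&
\varphi'_\Lambda&=\tfrac1{\sqrt{12}}(2dus-2uds+dsu-usd+sud-sdu).
\end{align*}
The coefficients of $w'$, $w''$, $X_\pi$ and $X_K$ in Eq.~(\ref{master}) are
\[
\begin{array}{c|cccc}
 &w'&w''&X_\pi&X_K\\\hline
\Lambda&(\mu_u+\mu_d+4\mu_s)/6&(\mu_u+\mu_d)/2&0&-1/2\\
\Sigma^0&(\mu_u+\mu_d)/2&(\mu_u+\mu_d+4\mu_s)/6&0&1/2\\
\Sigma\Lambda&(\mu_u-\mu_d)/\sqrt{12}&-(\mu_u-\mu_d)/\sqrt{12}&
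1/\sqrt3&1/\sqrt{12}
\end{array}
\]
and they give Eqs.~(\ref{lambda}) and (\ref{siglam}). The first two columns
also apply to a mass operator linear in the current quark masses $m_q$. They
show that the strong part of the mixing angle is
$\frac{\sqrt3}{2}(m_d-m_u)/(2m_s-m_u-m_d)>0$, which fixes the sign in
Eq.~(\ref{iso}).

Equation~(\ref{trans}) follows in the same way from
\[
\langle\chi^s|\sigma_{3z}|\chi''\rangle=-\frac{4}{\sqrt{18}},\qquad
\langle\varphi^s|\mu_{(3)}|\varphi''\rangle=-\frac{2(\mu_u-\mu_y)}{\sqrt{18}},
\qquad
\langle\chi^s|E^\sigma|\chi'\rangle=\langle\varphi^s|E^P|\varphi'\rangle
=-\sqrt{\frac23}.
\]

\emph{Radial integrals.} With $\bm\rho=({\bf r}_1-{\bf r}_2)/\sqrt2$ and
$\bm\lambda=({\bf r}_1+{\bf r}_2-2{\bf r}_3)/\sqrt6$,
\[
\psi^s=\frac{\kappa^3}{\pi^{3/2}}e^{-\kappa^2(\rho^2+\lambda^2)/2},\qquad
\psi'=-\frac{2\kappa^2}{\sqrt3}\,\bm\rho\cdot\bm\lambda\,\psi^s,\qquad
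\psi''=\frac{\kappa^2}{\sqrt3}(\lambda^2-\rho^2)\,\psi^s .
\]
With this phase $\phi>0$ gives the neutron a negative mean square charge
radius. The sign of $\phi$ matters only in $Z_P$.

Let $v=\kappa r_{12}$. Integration over the other variables turns $(\psi^s)^2$
into $\sqrt{2/\pi}\,v^2e^{-v^2/2}dv$. For $\psi'^2$, $\psi''^2$ and
$\psi^s\psi''$ this weight is multiplied by $v^2/3$, $(v^4-6v^2+15)/12$ and
$(3-v^2)/\sqrt{12}$ respectively. Define $z=m_P/\kappa$,
$I_n=\int_0^\infty v^ne^{-v^2/2-zv}dv$ and $J_n=I_{n+1}-2zI_{n+2}$. The $I_n$
follow from
\[
I_0=\sqrt{\frac\pi2}\,e^{z^2/2}\,{\rm erfc}\frac{z}{\sqrt2},\qquad
I_1=1-zI_0,\qquad I_{n+1}=nI_{n-1}-zI_n .
\]
With ${\cal N}=\frac23\sqrt{2\pi}\,C\kappa=0.6837$, Eqs.~(\ref{XP}) and
(\ref{trans}) become
\begin{align}
X_P&={\cal N}\Big[J_0\cos^2\phi-\frac{J_4-2J_2+15J_0}{24}\,\sin^2\phi\Big],\\
Z_P&={\cal N}\Big[\sqrt2\,J_0\cos\phi+\frac{3J_0-J_2}{\sqrt{12}}\,\sin\phi\Big].
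\end{align}
The values are
\[
\begin{array}{c|ccccc|cc}
 &z&I_0&J_0&J_2&J_4&X_P&Z_P\\\hline
\pi&0.34049&0.97416&0.15989&-0.19187&-1.8227&0.0933&0.191\\
K&1.20415&0.59138&-0.30144&-0.67164&-2.2362&-0.1639&-0.290
\end{array}
\]

\begin{table}[h]
\caption{Octet magnetic moments. The two starred entries fix $M_u$ and $M_s$.
The column for Ref.~\cite{DG} is its E866 result with configuration mixing and
``mass adjustments''. Only the magnitude of $\mu_{\Sigma\Lambda}$ is measured.}
\label{octet}
\begin{ruledtabular}
\begin{tabular}{lccccccl}
 &Data \cite{PDG}&Ref.~\cite{DG}&Valence&Loops&Exchange&
$\Lambda$--$\Sigma^0$ mixing&Total\\\hline
$p$&2.793&2.80&2.218&0.481&0.093&&$\phantom{-}2.793^*$\\
$n$&$-1.913$&$-1.99$&$-1.416$&$-0.413$&$-0.093$&&$-1.923$\\
$\Sigma^+$&$2.458\pm0.010$&2.43&2.177&0.438&$-0.164$&&$\phantom{-}2.452$\\
$\Sigma^-$&$-1.160\pm0.025$&$-1.20$&$-0.843$&$-0.305$&0&&$-1.148$\\
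$\Xi^0$&$-1.250\pm0.014$&$-1.24$&$-1.216$&$-0.201$&0.164&&$-1.253$\\
$\Xi^-$&$-0.6507\pm0.0025$&$-0.56$&$-0.601$&$-0.050$&0&&$-0.651^*$\\
$\Lambda$&$-0.613\pm0.004$&$-0.59$&$-0.561$&$-0.083$&0.082&$-0.046$&$-0.608$\\
$\Sigma\Lambda$&$1.61\pm0.08$&1.63&1.227&0.302&0.007&$-0.018$&
$\phantom{-}1.517$\\
$\Sigma^0$&--&--&0.667&0.067&$-0.082$&0.046&$\phantom{-}0.698$\\\hline
$\Delta$CG&$0.49\pm0.03$&0.48&0&0&0.51&&$\phantom{-}0.51$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Rms deviation of the seven static octet moments, obtained from the
published results. Reference~\cite{HD1} quotes a mean deviation, which is a
lower bound on the rms value.}
\label{compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Calculation&Constants fitted to the moments&Rms deviation\\\hline
Covariant chiral perturbation theory \cite{geng}&2&0.16\\
Franklin \cite{franklin}&6 (to 15 data, including $\beta$ decays)&0.065\\
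Ha and Durand \cite{HD1}&3&$\gtrsim0.05$\\
Dahiya and Gupta \cite{DG}&none directly&0.050\\
\quad with gluon polarization&none directly&0.038\\
Bartelski and Tatur \cite{BT}, model A&5&0.013\\
Bartelski and Tatur \cite{BT}, model B&6&0.001\\
This work&2&0.007
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Effect of changing one input or removing one ingredient. In each row
$g$ is redetermined from $g_A$, and $\delta$ is evaluated from
Eq.~(\ref{delta}) at the masses of Sec.~\ref{inputs}. Then $\mu_u$ and $\mu_s$
are solved from the measured $\mu_p$ and $\mu_{\Xi^-}$ using Eq.~(\ref{six}).}
\label{vary}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
 &$X_\pi$&$X_K$&$\delta$&$n$&$\Sigma^+$&$\Sigma^-$&$\Xi^0$&$\Lambda$&
$\Delta$CG&Rms\\\hline
Sec.~\ref{inputs}&0.093&$-0.164$&$-0.193$&$-1.92$&2.45&$-1.15$&$-1.25$&$-0.61$&0.51&0.007\\
$\kappa=320$ MeV&0.019&$-0.129$&$-0.193$&$-1.90$&2.56&$-1.18$&$-1.31$&$-0.63$&0.30&0.044\\
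$\kappa=370$ MeV&0.058&$-0.151$&$-0.193$&$-1.91$&2.50&$-1.16$&$-1.28$&$-0.62$&0.42&0.018\\
$\kappa=450$ MeV&0.131&$-0.174$&$-0.193$&$-1.94$&2.41&$-1.13$&$-1.23$&$-0.60$&0.61&0.025\\
$\phi=15^\circ$&0.092&$-0.167$&$-0.177$&$-1.95$&2.45&$-1.11$&$-1.32$&$-0.65$&0.52&0.038\\
$\phi=25^\circ$&0.095&$-0.159$&$-0.216$&$-1.89$&2.46&$-1.20$&$-1.17$&$-0.56$&0.51&0.042\\
$f_K=110.1$ MeV&0.093&$-0.115$&$-0.289$&$-1.97$&2.49&$-1.20$&$-1.31$&$-0.64$&0.42&0.040\\\hline
No exchange&0&0&$-0.193$&$-1.89$&2.70&$-1.19$&$-1.44$&$-0.70$&0&0.122\\
No kaon exchange&0.093&0&$-0.193$&$-1.92$&2.62&$-1.15$&$-1.42$&$-0.69$&0.19&0.092\\
No loops&0.093&$-0.164$&0&$-1.82$&2.47&$-1.04$&$-1.23$&$-0.59$&0.51&0.059\\
$\phi=0$&0.090&$-0.169$&$-0.159$&$-1.98$&2.45&$-1.05$&$-1.40$&$-0.69$&0.52&0.080\\
$\theta=0$&0.093&$-0.164$&$-0.193$&$-1.92$&2.45&$-1.15$&$-1.25$&$-0.56$&0.51&0.020
\end{tabular}
\end{ruledtabular}
\end{table}

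\begin{table}[h]
\caption{Decuplet and transition moments, with no further inputs.}
\label{decuplet}
\begin{ruledtabular}
\begin{tabular}{lccc}
 &Data&Ref.~\cite{DG}&This work\\\hline
$\Delta^{++}$&3.7 to 7.5 \cite{PDG}&5.97&5.80\\
$\Omega^-$&$-2.02\pm0.05$ \cite{PDG}&$-2.01$&$-2.21$\\
$\Delta N$&$3.23\pm0.10$ \cite{DG}, $3.51\pm0.09$ \cite{LM}&2.63&2.85\\
$\Sigma^{*+}\Sigma^+$&$3.2\pm0.4$ \cite{clas}&--&2.08
\end{tabular}
\end{ruledtabular}
\end{table}

\clearpage
\end{document}
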